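\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Failure of Lipschitz regularity in time]{Failure of Lipschitz regularity in time for a singular parabolic equation in non-divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bounded viscosity solutions of $\partial_tu=|Du|^\gamma\Delta_p^Nu$ are known to be locally Lipschitz in time when $\gamma\ge0$, when $\gamma=p-2$, and when $p=2$. We show that this is false in the remaining singular case. For $-1<\gamma<-2/3$ and $3/(1-3\gamma)<\sigma\le1$, with $p$ close to $1$ and the dimension large, we construct a bounded solution that is not $\sigma$-H\"older continuous in time near an interior point. The equation has no source term. The construction uses a $p$-harmonic function with a very flat critical sphere, near which solutions relax slowly until a small tilt is added in an extra variable.
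\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the interior regularity in time of solutions to
\begin{equation}\label{eq}
\partial_tu=|Du|^\gamma\Delta_p^Nu\qquad\text{in}\quad B_1\times(-1,1)\subset\R^n\times\R,
\end{equation}
where $\gamma>-1$, $1<p<\infty$, and
$$\Delta_p^Nu=|Du|^{2-p}\Delta_pu=\Delta u+(p-2)\frac{\langle D^2u\,Du,Du\rangle}{|Du|^2}.$$

The choice $\gamma=p-2$ gives the parabolic $p$-Laplace equation in divergence form, whose gradient regularity goes back to DiBenedetto and Friedman \cite{DF}. The choice $\gamma=0$ gives the normalized equation of tug-of-war games, for which Jin and Silvestre \cite{JS} proved that $Du$ is H\"older continuous. Imbert, Jin and Silvestre \cite{IJS} extended this to all $\gamma>-1$. Bounded source terms were added by Attouchi and Parviainen \cite{AP} for $\gamma=0$, by Attouchi \cite{A} for $\gamma>0$, and by Attouchi and Ruosteenoja \cite{AR} for $-1<\gamma<0$. In the singular range these results give
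\begin{equation}\label{known}
|u(x,t)-u(x,s)|\le C|t-s|^{\frac{1+\alpha_0}{2-\alpha_0\gamma}},
\end{equation}
where $\alpha_0\in(0,1)$ is the H\"older exponent of the gradient. The exponent in \eqref{known} lies strictly between $1/2$ and $1$.

It is natural to ask whether $\partial_tu$ is in fact bounded. Such a bound turns each time slice into a solution of an elliptic equation with bounded right-hand side, and it is the basis of recent optimal gradient estimates. H{\o}eg and Lindqvist \cite{HL} raised the question for $\gamma=0$, and square integrability of $\partial_tu$ was obtained for certain ranges of $p$ in \cite{HL,DPZZ}. Boundedness was proved by Lee, Lian, Yun and Zhang \cite{LLYZ} for $\gamma>0$ and by Lee and Yun \cite{LY} for $\gamma=0$, in both cases for every $p>1$. Kim and Kim \cite{KK} then proved it for the singular equation in divergence form, $\gamma=p-2<0$. They also proved it for $\partial_tu=|Du|^\gamma F(D^2u)$ with any uniformly elliptic $F$ and any $\gamma>-1$, which includes \eqref{eq} with $p=2$.

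These results leave the case $-1<\gamma<0$ with general $p$, and they suggest that the answer is positive there as well. We prove that it is negative.

\begin{theorem}\label{main}
Let
$$-1<\gamma<-\frac23\qquad\text{and}\qquad\frac{3}{1-3\gamma}<\sigma\le1.$$
There is $p_0=p_0(\gamma,\sigma)>1$ with the following property. If $1<p\le p_0$ and $n\ge n_0(\gamma,\sigma,p)$, then \eqref{eq} has a viscosity solution $u$ with $0\le u\le1$ such that
$$\frac{u(0,b_j)-u(0,a_j)}{(b_j-a_j)^\sigma}\to\infty$$
for some times $0<a_j<b_j\to0$. In particular, $u$ is not locally Lipschitz in time.
\end{theorem}

Thus the exponent in \eqref{known} cannot be raised to $1$, even without a source term. As $\gamma\to-1$, no exponent above $3/4$ is valid for all $p$ and $n$. When $\sigma<1$, the time derivative of our solution is not in $L^r_{\rm loc}$ for any $r\ge(n+1)/(1-\sigma)$. Indeed, $u$ is locally Lipschitz in space, so averaging over a ball of radius $b-a$ would otherwise give $|u(0,b)-u(0,a)|\le C(b-a)^{1-(n+1)/r}$.

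Two related counterexamples are known. One in \cite{KK} uses a merely continuous source term. One in \cite{LY} concerns the endpoint $p=1$, $\gamma=0$, where level sets can be relabelled freely. Neither mechanism is available for \eqref{eq}.

To describe the construction, write the equation as
\begin{equation}\label{capacity}
|Du|^{-\theta}\partial_tu=\Delta_pu,\qquad\theta:=\gamma+2-p.
\end{equation}
We work with $\theta>0$, so regions of small gradient have a large heat capacity $|Du|^{-\theta}$. We first build an entire $p$-harmonic function $U$ in $\R^{n-1}$ that grows no faster than $|x|^{3+\eps}$ and has a critical sphere of codimension two. Near this sphere the equation is almost planar, and planar critical points are very flat when $p$ is close to $1$. A solution that approaches $U$ from below therefore lags behind $U$ for a very long time. Adding a small slope $s$ in the remaining variable lowers the heat capacity to at most $s^{-\theta}$, and the solution then catches up quickly. A small change of distant boundary values is enough to create this slope. Since $U$ grows slowly, the resulting jump is too fast, after rescaling, for a Lipschitz bound.

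Section \ref{sec:prel} contains notation and the statements of two facts about $p$-harmonic functions. The function $U$ is built in Section \ref{sec:entire}. In Section \ref{sec:approx} we compare $U$ with profiles that move at constant speed, with and without a tilt. Theorem \ref{main} is proved in Section \ref{sec:proof}, and the two facts from Section \ref{sec:prel} are proved in Section \ref{sec:ode}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
We fix $\gamma$ and $\sigma$ as in Theorem \ref{main}, and set
\begin{equation}\label{param}
\eps:=\frac{\sigma(1-3\gamma)-3}{8}\in\Big(0,\frac18\Big),\qquad p_0:=1+\frac{\eps(1+\gamma)}{200}.
\end{equation}
Throughout, $1<p\le p_0$ and $q:=p-1$, so that $\theta=1+\gamma-q\in(0,1+\gamma)$. We write $d=n-1$, and denote points of $\R^n$ by $(x,z)$, where $x=(x_1,x')\in\R\times\R^{d-1}$. Unless stated otherwise, $B_R$ is the ball of radius $R$ about the origin of $\R^d$. A function of $x$ is \emph{axisymmetric} if it depends only on $x_1$ and $r=|x'|$, and \emph{odd} means odd in $x_1$. Positive constants $c$ and $C$ may depend on $\gamma,\sigma,p,n$.

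We use the notion of solution due to Ohnuma and Sato \cite{OS}; see \cite{De} for an equivalent formulation.

\begin{definition}
Let $\mathcal F$ be the set of $f\in C^2([0,\infty))$ such that $f(0)=f'(0)=f''(0)=0$, $f''>0$ on $(0,\infty)$, and $|Dg|^\gamma\Delta_p^Ng\to0$ as $x\to0$ for $g(x)=f(|x|)$. A $C^2$ function $\varphi$ is admissible if, near each point $(x_0,t_0)$ where $D\varphi=0$,
$$|\varphi(x,t)-\varphi(x_0,t_0)-\partial_t\varphi(x_0,t_0)(t-t_0)|\le f(|x-x_0|)+o(|t-t_0|)$$
for some $f\in\mathcal F$. A continuous function $u$ is a subsolution of \eqref{eq} if $\partial_t\varphi\le|D\varphi|^\gamma\Delta_p^N\varphi$ at every local maximum of $u-\varphi$ with $\varphi$ admissible. Here the right-hand side is read as $0$ if $D\varphi=0$. We call $u$ a solution if both $u$ and $-u$ are subsolutions.
\end{definition}

We need the following standard facts, valid in every dimension; see \cite{OS}, \cite{De} and \cite[Section 5]{IJS}.
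\begin{itemize}
\item The comparison principle holds in $\Omega\times(t_1,t_2)$ for every bounded domain $\Omega$.
\item If $\Omega$ is a ball, the Cauchy--Dirichlet problem with continuous data has a unique solution that is continuous up to the boundary.
\item Locally uniform limits of solutions are solutions.
\end{itemize}
Classical subsolutions with non-vanishing gradient are subsolutions. A function independent of $z$ is a solution in $n$ variables exactly when it is one in $d$ variables. If $u$ is a solution and $\Lambda,\ell>0$, then so is
\begin{equation}\label{scaling}
\Lambda\,u(\ell x,\Lambda^\gamma\ell^{2+\gamma}t).
\end{equation}

We say that $V(x)$ is a \emph{profile of speed} $v\in\R$ if $V(x)+vt$ is a solution. In that case $\Lambda V(\ell x)$ is a profile of speed $\Lambda^{1+\gamma}\ell^{2+\gamma}v$. By \cite{JLM}, the profiles of speed $0$ are exactly the $p$-harmonic functions. For the basic properties of $p$-harmonic functions we refer to \cite{Li}.

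\subsection{Intermediate lemmas}
The first lemma is the gradient estimate of \cite[Theorem 1.1]{IJS} and \cite[Theorem 1.1]{AR}, applied to $V+vt$. It holds in every dimension.

\begin{lemma}\label{grad}
There is $\alpha_0\in(0,1)$ such that every profile $V$ of speed $v$ in $B_1$ with $|V|+|v|\le M$ satisfies $\|V\|_{C^{1,\alpha_0}(B_{1/2})}\le C(M)$.
\end{lemma}

Consequently, a locally bounded sequence of profiles with convergent speeds has a subsequence that converges in $C^1_{\rm loc}$ to a profile. By the Schauder estimates, profiles are smooth away from their critical points, and the convergence is smooth away from the critical points of the limit.

The next lemma is the only reason for taking the dimension large.

\begin{lemma}\label{homog}
If $d\ge d_0(p,\eps)$, there are $\alpha\in(0,2+\eps)$ and an odd, axisymmetric $p$-harmonic function $P$ in $\R^d$, positively homogeneous of degree $1+\alpha$, such that
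$$DP\ne0\ \text{ in }\R^d\setminus\{0\},\qquad P(x_1,0)>0\ \text{ for }x_1>0,\qquad\partial_1P(0,x')<0\ \text{ for }x'\ne0.$$
\end{lemma}

In the plane, such slow growth is impossible when $p$ is close to $1$.

\begin{lemma}\label{liouville}
Let $h$ be $p$-harmonic in $\R^2$, and suppose that $|h(y)|\le C(1+|y|)^{1+k}$ with $0\le k<1/(3q)$. Then $h$ is affine.
\end{lemma}

Lemma \ref{liouville} is a known consequence of the hodograph method of Iwaniec and Manfredi \cite{IM}; compare \cite[Theorem 2.5]{KSZ}. Both lemmas are proved in Section \ref{sec:ode}. From now on we fix $d\ge\max\{d_0,5\}$, together with $\alpha$ and $P$.

\section{An entire $p$-harmonic function with a critical sphere}\label{sec:entire}

We look for an entire $p$-harmonic function $U$ satisfying
\begin{equation}\label{close}
|U(x)-P(x)|\le\eta|x|^{1+\alpha}\qquad\text{for }|x|\ge1,
\end{equation}
with $\eta$ small. Write $U_R(x)=R^{-1-\alpha}U(Rx)$. If $R\ge2$, then $|U_R-P|\le C\eta$ in $B_2\setminus B_{1/2}$. Since $DP\neq0$ there, compactness shows that
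\begin{equation}\label{smoothclose}
\|U_R-P\|_{C^3(B_{5/4}\setminus B_{3/4})}\to0\quad\text{as }\eta\to0,
\end{equation}
uniformly in $U$ and $R\ge2$. We choose $\eta$ so that a decaying barrier is available.

\begin{lemma}\label{barrier}
There are $\eta>0$, $\mu\in(0,\eps]$ and a smooth function $G$ on $\R^d\setminus\{0\}$, with $|x|^{-\mu}\le G\le2|x|^{-\mu}$, such that the following holds. Let $U$ be an entire $p$-harmonic function satisfying \eqref{close}. If $|x|\ge2$ and $0\le a\le\eta|x|^{1+\alpha+\mu}$, then $\Phi=U-aG$ satisfies, at the point $x$,
$$D\Phi\ne0\qquad\text{and}\qquad|D\Phi|^\gamma\Delta_p^N\Phi\ge c\,a\,|x|^{-\mu-2+\alpha\gamma}.$$
Moreover, $U$ is unbounded and $\partial_1U(0,x')<0$ for $|x'|\ge2$.
\end{lemma}

\begin{proof}
Put $\omega=|DP|^{p-2}$ and $A=I+(p-2)|DP|^{-2}DP\otimes DP$. Since $\Delta_pP=0$, the linearization of $\Delta_p^N$ at $P$ is
$$\mathcal L\varphi=\omega^{-1}\dv(\omega AD\varphi)\qquad\text{in }\R^d\setminus\{0\}.$$
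Acting on functions homogeneous of degree $0$, the operator $|x|^2\mathcal L$ defines a smooth elliptic operator on the unit sphere with no zeroth order term. It has index zero. By the maximum principle its kernel consists of the constants, and $1$ is not in its range. Hence there are a smooth $0$-homogeneous function $\varphi$ and a number $c_0$ such that
$$g:=\log|x|+\varphi\quad\text{satisfies}\quad\mathcal Lg=c_0|x|^{-2}.$$
Multiply this equation by $\omega g_-$, where $g_-=\max\{-g,0\}$ has bounded support, and integrate by parts. The boundary term on $\partial B_\rho$ is $O(\rho^{d-2-\alpha(2-p)}|\log\rho|)$. It tends to zero with $\rho$, because $d\ge5$ and $\alpha<3$. We obtain
$$\int_{\{g<0\}}\omega\langle ADg,Dg\rangle\,dx=c_0\int\omega|x|^{-2}g_-\,dx,$$
so $c_0>0$. For small $\mu\in(0,\eps]$ it follows that
$$\mathcal Le^{-\mu g}=e^{-\mu g}\big(-\mu c_0|x|^{-2}+\mu^2\langle ADg,Dg\rangle\big)\le-c|x|^{-\mu-2},$$
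and that a constant multiple $G$ of $e^{-\mu g}$ satisfies $|x|^{-\mu}\le G\le2|x|^{-\mu}$.

Now let $R=|x|\ge2$. Then $R^{-1-\alpha}\Phi(R\,\cdot)=U_R-bG$, where $b=aR^{-1-\alpha-\mu}\le\eta$. We have $\Delta_p^NU_R=0$. By \eqref{smoothclose} and the mean value theorem, on the unit sphere
$$D(U_R-bG)=DP+o(1),\qquad\Delta_p^N(U_R-bG)=-b\,(\mathcal LG+o(1))$$
as $\eta\to0$. For small $\eta$ the last expression is at least $cb$, and scaling back gives the stated inequality. The last two assertions follow from \eqref{smoothclose} and Lemma \ref{homog}, after decreasing $\eta$.
\end{proof}

We obtain $U$ by perturbing $P$ to one side and blowing up. This is the device by which Hardt and Simon \cite{HS} produce minimal hypersurfaces on one side of a minimizing cone. The following sliding argument shows that the perturbation changes the sign of $\partial_1P$ near the origin.

\begin{lemma}\label{slide}
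Let $H$ be odd and $p$-harmonic in $B_{2R}$. Suppose that $H\ge P$ in $B_{2R}^+=B_{2R}\cap\{x_1>0\}$ and $H\not\equiv P$. Then $\partial_1H(0)>0$.
\end{lemma}

\begin{proof}
Near a point $x\ne0$ where $DH=DP$, both functions are smooth and $H-P$ solves a linear uniformly elliptic equation. The strong maximum principle therefore gives $H>P$ in $B_{2R}^+$. Both functions vanish on $\{x_1=0\}$, so Hopf's lemma gives $\partial_1H>\partial_1P$ on this hyperplane away from the origin. Thus $H-P\ge c_1x_1$ on $\partial B_R\cap\{x_1\ge0\}$ for some $c_1>0$.

The function $P/x_1$ is smooth away from the origin. Hence, for all sufficiently small $h\in\R^{d-1}$, we have $H(x)\ge P(x_1,x'+h)$ on $\partial B_R^+$, and then in $B_R^+$ by comparison. Taking $h=-x'$ gives $H(x)\ge P(x_1,0)>0$ for all small $x$ with $x_1>0$. Hopf's lemma for positive $p$-harmonic functions \cite{T1} completes the proof.
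\end{proof}

\begin{lemma}\label{entire}
There is an odd, axisymmetric, entire $p$-harmonic function $U$ that satisfies \eqref{close} with the constant $\eta$ of Lemma \ref{barrier}, and has the following property. There is a closed disc
$$\mathcal D\subset\{(x_1,r):r>0,\ x_1^2+r^2<4\}$$
such that the field $(\partial_1U,\partial_rU)$ does not vanish on $\partial\mathcal D$ and has non-zero winding number along $\partial\mathcal D$.
\end{lemma}

\begin{proof}
For $0<\lambda<\eta$, let $H^\lambda$ be $p$-harmonic in $B_1$ with boundary values $P+\lambda x_1$. It is odd and axisymmetric. By comparison, $|H^\lambda-P|\le\lambda$ in $B_1$ and $H^\lambda\ge P$ in $B_1^+$. Lemma \ref{slide} gives $DH^\lambda(0)\ne0$. Since $\alpha>0$, there is a largest $\rho_\lambda\in(0,1)$ for which
$$\max_{\partial B_{\rho_\lambda}}|H^\lambda-P|=\eta\rho_\lambda^{1+\alpha},$$
and $\rho_\lambda\to0$ as $\lambda\to0$. The functions $\rho_\lambda^{-1-\alpha}H^\lambda(\rho_\lambda x)$ satisfy the inequality in \eqref{close} for $1\le|x|\le1/\rho_\lambda$. By the maximum principle they are also uniformly bounded in $B_1$. A subsequence converges to an odd, axisymmetric, entire $p$-harmonic function $U$ satisfying \eqref{close}. Moreover $U\ge P$ in $\{x_1>0\}$ and $\max_{\partial B_1}|U-P|=\eta$. Lemma \ref{slide} now gives $\partial_1U(0)>0$.

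Regard $U$ as a function of $(x_1,r)$. Its critical points in the half-plane $\{r>0\}$ are isolated. Indeed, $U\in W^{2,2}_{\rm loc}$ because $p<2$, and almost everywhere in the half-plane $U$ solves a linear equation
$$a_{ij}\partial_{ij}U+\frac{d-2}{r}\,\partial_rU=0$$
with measurable, uniformly elliptic coefficients. The representation theorem of Bers and Nirenberg \cite{BN} implies that a non-constant solution of such an equation in two variables has isolated critical points. See also \cite{AS} for this result in the setting of planar weighted $p$-Laplace equations.

Since $U=0$ on $\{x_1=0\}$, the zeros of $r\mapsto\partial_1U(0,r)$ are critical points. This function is positive near $r=0$ and negative at $r=2$. It therefore changes sign at an isolated critical point $(0,r_0)$ with $0<r_0<2$. Let $\mathcal D$ be a small disc centred there. Along the half of $\partial\mathcal D$ in $\{x_1\ge0\}$, the field $(\partial_1U,\partial_rU)$ turns through an odd multiple of $\pi$. Since $U$ is odd, it turns through the same angle along the other half. The winding number is thus odd.
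\end{proof}

For the rest of the paper $U$ is this function, and
$$K:=8^{1/\mu}\ge8,\qquad B:=B_{2K}.$$

\section{Approximation lemmas}\label{sec:approx}

We first approximate $p$-harmonic functions by profiles of small positive speed. As in \cite{ES}, we read the usual regularization of the equation as a tilt in an additional variable. For $s\ge0$ and $\xi\in\R^d$ we write
$$a_s(\xi)=(s^2+|\xi|^2)^{\frac{p-2}{2}}\xi.$$

\begin{lemma}\label{profile}
Fix $R,M>0$. Let $H\in C(\overline{B_R})$ be $p$-harmonic in $B_R$, with $\|H\|_{C^3(\partial B_R)}\le M$. For each $v\in(0,1]$ there is a profile $V_v\in C(\overline{B_R})$ of speed $v$ in $B_R$, equal to $H$ on $\partial B_R$, such that
\begin{equation}\label{flux}
-\int a_0(DV_v)\cdot D\zeta\,dx\ge v\int|DV_v|^{-\theta}\zeta\,dx\qquad\text{for all }0\le\zeta\in C_0^\infty(B_R).
\end{equation}
We have $V_v\le H$, and $\max(H-V_v)\to0$ as $v\to0$, uniformly in $H$. If $H$ is axisymmetric, so is $V_v$.
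\end{lemma}

\begin{proof}
For $s\in(0,1]$ consider the problem
$$\Delta V+(p-2)\frac{\langle D^2V\,DV,DV\rangle}{s^2+|DV|^2}=v(s^2+|DV|^2)^{-\gamma/2}\ \text{ in }B_R,\qquad V=H\ \text{ on }\partial B_R.$$
The coefficients are smooth, the ellipticity constants are $q$ and $1$, and the right-hand side is at most $1+|DV|$. By \cite[Chapters 10, 14 and 15]{GT} there is a unique classical solution. The usual barriers give $|V(x)-H(y)|\le C(R,M)|x-y|$ for $y\in\partial B_R$, uniformly in $s$ and $v$. By uniqueness, $V$ is axisymmetric if $H$ is.

The function $V(x)+sz$ is a classical profile of speed $v$ in $B_R\times\R$, so Lemma \ref{grad} applies to it. Along a sequence $s\to0$, the solutions therefore converge uniformly and in $C^1_{\rm loc}$ to a profile $V_v$. The equation for $V$ can be written as
$$\dv a_s(DV)=v(s^2+|DV|^2)^{-\theta/2},$$
and Fatou's lemma gives \eqref{flux}. In particular $V_v$ is $p$-subharmonic, so $V_v\le H$.

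Finally, take $v_j\to0$ and any admissible functions $H_j$. By the same estimates and the maximum principle, subsequences of $H_j$ and of the corresponding profiles converge uniformly. The two limits are $p$-harmonic with the same boundary values, and hence coincide.
\end{proof}

For $H=U$ the convergence in Lemma \ref{profile} is extremely slow. This is where we use that $p$ is close to $1$.

\begin{lemma}\label{lag}
Let $V_v$ be given by Lemma \ref{profile} for $H=U$ in the ball $B$. For all small $v$,
$$\max_{\overline B}\,(U-V_v)\ge c\,v^{24q/(1+\gamma)}.$$
\end{lemma}

\begin{proof}
Set $k=1/(4q)$, and define $\rho$ by $v=\rho^{k(1+\gamma)}$. Since $V_v\to U$ in $C^1_{\rm loc}(B)$, Lemma \ref{entire} shows that for small $v$ the field $(\partial_1V_v,\partial_rV_v)$ has a zero in $\mathcal D$. Thus $V_v$ has a critical point $x_v\in B_2$ at distance at least $c$ from the axis. We may take it in the $(x_1,x_2)$-plane.

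\medskip
\noindent\textbf{Step 1.} We claim that
$$M_v:=\max_{\rho\le R\le1}R^{-1-k}\sup_{B_R(x_v)}|V_v-V_v(x_v)|$$
stays bounded as $v\to0$. Suppose that $M_v\to\infty$ along a sequence, and let the maximum be attained at $R_v$. Then $R_v\to0$. Consider
$$h_v(y)=\frac{V_v(x_v+R_vy)-V_v(x_v)}{M_vR_v^{1+k}}.$$
This is a profile of speed
$$v\,M_v^{-1-\gamma}R_v^{1-k(1+\gamma)}\le M_v^{-1-\gamma}R_v\to0.$$
It satisfies $h_v(0)=0$, $Dh_v(0)=0$, $\sup_{B_1}|h_v|=1$, and $\sup_{B_R}|h_v|\le R^{1+k}$ for $1\le R\le1/R_v$. A subsequence converges in $C^1_{\rm loc}$ to an entire $p$-harmonic function $h$ with the same properties. In particular $h$ is not affine. Since $V_v$ is axisymmetric and $x_v$ stays away from the axis, $h$ depends only on $(y_1,y_2)$. This contradicts Lemma \ref{liouville}, and the claim follows.

The function $\rho^{-1-k}(V_v(x_v+\rho y)-V_v(x_v))$ is therefore a uniformly bounded profile of speed $\rho$ in $B_1$. Lemma \ref{grad} gives $|DV_v|\le C\rho^k$ in $B_{\rho/2}(x_v)$. By symmetry, the same bound holds on a subset of $B_3$ of measure at least $c\rho^2$.

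\medskip
\noindent\textbf{Step 2.} Fix $0\le\zeta\in C_0^\infty(B_5)$ with $\zeta=1$ in $B_4$. Since $\theta>0$ and $1+\gamma-\theta=q$, Step 1 gives
$$v\int|DV_v|^{-\theta}\zeta\,dx\ge c\rho^{k(1+\gamma)-k\theta+2}=c\rho^{9/4}\ge c\rho^3.$$
On the other hand, $U$ is $p$-harmonic and $DU\ne0$ for $|x|\ge2$. So \eqref{flux} yields
$$c\rho^3\le-\int\big(a_0(DV_v)-a_0(DU)\big)\cdot D\zeta\,dx\le C\|DV_v-DU\|_{L^\infty(B_5\setminus B_4)}.$$
For small $v$ the functions $V_v-U$ are uniformly bounded in $C^2(B_6\setminus B_3)$. By interpolation, the right-hand side is at most $C\|V_v-U\|_{L^\infty(B)}^{1/2}$. As $V_v\le U$, we conclude that $\max(U-V_v)\ge c\rho^6=c\,v^{24q/(1+\gamma)}$.
\end{proof}

A tilt removes this effect. The next lemma gives subsolutions that stay close to $U$ and still move at a definite speed.

\begin{lemma}\label{tilt}
There is $c_*\in(0,1)$ such that for all $s,\kappa\in(0,c_*]$ there is $\Psi\in C^\infty(\overline B)$ with
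$$|\Psi-U|\le C(\kappa+\sqrt s)\quad\text{in }B,$$
for which $\Psi(x)+sz+\kappa s^{1+\gamma}t$ is a subsolution in $B\times\R\times\R$.
\end{lemma}

\begin{proof}
Let $\Psi$ minimize $\int\big(\frac1p(s^2+|D\Psi|^2)^{p/2}+\kappa\Psi\big)\,dx$ in $U+W_0^{1,p}(B_{4K})$. Then $\dv a_s(D\Psi)=\kappa$, that is, $\Delta_p(\Psi+sz)=\kappa$. The function $\Psi+sz$ is locally $C^1$ with H\"older continuous gradient \cite{T2}. Its gradient has length at least $s$, so it is smooth. Moreover
$$|D(\Psi+sz)|^\gamma\Delta_p^N(\Psi+sz)=\kappa|D(\Psi+sz)|^\theta\ge\kappa s^\theta\ge\kappa s^{1+\gamma}.$$

We estimate $w=\Psi-U$ by Stampacchia's truncation method. For $\xi,\chi\in\R^d$ we have
\begin{align*}
(a_s(\xi+\chi)-a_s(\xi))\cdot\chi&\ge q\,(s+|\xi|+|\chi|)^{p-2}|\chi|^2,\\
|a_s(\xi)-a_0(\xi)|&\le2s(s+|\xi|)^{p-2}.
\end{align*}
The function $t\mapsto(s+|\xi|+t)^{p-2}t$ is increasing. Choose $\Lambda=\Lambda(p)$ with $q\Lambda(1+\Lambda)^{p-2}\ge4$. Treating the cases $|\chi|\ge\Lambda s$ and $|\chi|<\Lambda s$ separately, we get
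$$(a_s(\xi+\chi)-a_0(\xi))\cdot\chi\ge\frac q2(s+|\xi|+|\chi|)^{p-2}|\chi|^2-2\Lambda s^p.$$
Let $\sqrt s\le\tau\le1$. Since $DU$ is bounded in $B_{4K}$, the same monotonicity gives
$$(a_s(D\Psi)-a_0(DU))\cdot Dw\ge c\tau|Dw|-C\tau^2.$$
For $l\ge0$ put $w_l=(\pm w-l)_+$ and $E_l=\{w_l>0\}$. Testing the difference of the two equations with $\pm w_l$, we find
$$c\tau\int|Dw_l|\,dx\le\kappa\int w_l\,dx+C\tau^2|E_l|.$$
Take $\tau=C'\kappa+\sqrt s$, with $C'$ so large that the first term on the right is absorbed by the Poincar\'e inequality in $W_0^{1,1}$. If $c_*$ is small, then $\tau\le1$. We obtain $\int|Dw_l|\,dx\le C\tau|E_l|$, and the Sobolev inequality gives
$$f(l):=\int w_l\,dx\le C\tau|E_l|^{1+1/d}.$$
Here $f(0)\le C\tau$ and $f'(l)=-|E_l|$ almost everywhere. Hence $(f^{1/(d+1)})'\le-c\tau^{-d/(d+1)}$ as long as $f>0$, and $f$ vanishes for $l\ge C\tau$.
\end{proof}

\section{Proof of the failure of Lipschitz regularity in time}\label{sec:proof}

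Let $L$ be a large number. The constants in this section do not depend on $L$. Set
$$T=L^{2-\alpha\gamma},\qquad M_L=\max_{\overline{B_L}}|U|\le CL^{1+\alpha}.$$
Let $u$ be the solution in $B_L\times(0,\infty)$ with parabolic boundary values $\min\{U(x),(2t-1)M_L\}$. It starts from the constant $-M_L$, and its lateral values equal $U$ for $t\ge1$. By comparison, $-M_L\le u\le U$, and
$$\delta(t):=\max_{\overline{B_L}}\,\big(U-u(\cdot,t)\big)$$
is non-increasing for $t\ge1$. The next lemma says that $\delta$ decays geometrically while it is large, but does not become very small.

\begin{lemma}\label{decay}
Let $\delta_*=2^{1+\alpha}\eta$. There is $C_1$ such that, with $S=C_1L^\eps T$, the following holds for all large $L$ and all $t_0\ge1$.
\begin{enumerate}
\item[(i)] If $\delta(t_0)\le\delta_*$, then $u\ge U-\delta(t_0)/4$ for $2K\le|x|\le L$ and $t\ge t_0+S$.
\item[(ii)] If $\delta(t_0)>\delta_*$, then $\delta(t_0+S)\le\delta(t_0)/2$.
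\item[(iii)] If $t_0\le L^6$, then $\delta(t_0)\ge L^{-\eps}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\delta=\delta(t_0)$. For (i) and (ii) we may assume that $\delta>0$. Put
$$R=\max\{2,(\delta/\eta)^{1/(1+\alpha)}\},\qquad R'=\min\{KR,L\}.$$
We first show that
\begin{equation}\label{outer}
u\ge U-\delta/4\qquad\text{for }R'\le|x|\le L\text{ and }t\ge t_1:=t_0+CL^\eps T.
\end{equation}
If $R'=L$, this is the boundary condition. Otherwise let $a=\delta R^\mu$ and $t'\ge t_0$. By Lemma \ref{barrier}, with $v=c\delta L^{-\eps}/T$, the function
$$U-aG-\delta+v(t-t')$$
is a subsolution for $R<|x|<L$. For $t'\le t\le t'+\delta/v$ it lies below $u$ on the parabolic boundary. Indeed, $u\ge U-\delta$ everywhere, $aG\ge\delta$ on $\partial B_R$, and $u=U$ on $\partial B_L$. Hence $u\ge U-aG$ at time $t'+\delta/v$. For $|x|\ge KR$ we have $aG\le2\delta K^{-\mu}=\delta/4$. This proves \eqref{outer}, and with it (i).

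In case (ii) we have
$$\eta K^{-1-\alpha}(R')^{1+\alpha}\le\delta\le C(R')^{1+\alpha},$$
where the upper bound for $R'=L$ comes from $\delta\le2M_L$. By \eqref{smoothclose}, the functions $U_{R'}$ are uniformly bounded in $C^3(\partial B_1)$. Lemma \ref{profile} provides a profile in $B_1$, of a fixed positive speed, that lies between $U_{R'}-\frac14\eta K^{-1-\alpha}$ and $U_{R'}$. Scaling back, we obtain a profile $V$ in $B_{R'}$ with $U-\delta/4\le V\le U$ and with speed
$$v'=c\,(R')^{1+\alpha}(R')^{-2+\alpha\gamma}\ge c\,\delta/T.$$
By \eqref{outer} and comparison, $u\ge V-\delta+v'(t-t_1)$ in $B_{R'}$ as long as $0\le v'(t-t_1)\le3\delta/4$. At the end of this interval, whose length is at most $CT$, we have $u\ge U-\delta/2$ in all of $B_L$. This proves (ii).

For (iii), take the profile $V_v$ of Lemma \ref{lag} with $v=L^{-7}$. For large $L$ we have $-M_L\le V_v$ in $B$, and $u\le U=V_v$ on $\partial B$. So $u\le V_v+vt$ in $B\times(0,\infty)$. For $t_0\le L^6$, Lemma \ref{lag} and \eqref{param} give
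\begin{equation*}
\delta(t_0)\ge cL^{-168q/(1+\gamma)}-L^{-1}\ge cL^{-0.84\eps}-L^{-1}\ge L^{-\eps}.\qedhere
\end{equation*}
\end{proof}

\begin{corollary}\label{stall}
For large $L$ there are $t_*\in[1,L^{2\eps}T]$, $\delta\in[L^{-\eps},\delta_*]$, $m>\delta/2$ and $x_0\in B$ such that $u(x_0,t_*)=U(x_0)-m$ and, for all $t\ge t_*$,
$$u\ge U-m\ \text{ in }\overline{B_L},\qquad u\ge U-\delta/4\ \text{ on }\partial B.$$
\end{corollary}

\begin{proof}
Let $t_i=1+iS$. We have $\delta(1)\le CL^{1+\alpha}$ and $S\le CL^5$. By Lemma \ref{decay}(iii), there is therefore an index $i\le C\log L$ with $\delta(t_{i+1})>\delta(t_i)/2$. Set $\delta=\delta(t_i)$, $t_*=t_{i+1}$ and $m=\delta(t_*)$. Parts (ii) and (iii) give $L^{-\eps}\le\delta\le\delta_*$. Part (i) gives the bound on $\partial B$, and shows that the maximum defining $m$ is attained in $B$.
\end{proof}

We now add the variable $z$ and raise the boundary values for a short time. In the rest of this section $\mathbf B_R$ denotes the ball of radius $R$ about the origin of $\R^n$.

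\begin{lemma}\label{jump}
For every $\lambda>0$ there are $0<a<b\le\lambda$ and a solution $w\in C(\overline{\mathbf B_1}\times[0,b])$ in $\mathbf B_1\times(0,b)$ such that
$$w(\cdot,0)=0,\qquad0\le w\le\lambda,\qquad w(0,b)-w(0,a)\ge\lambda^{-1}(b-a)^\sigma.$$
\end{lemma}

\begin{proof}
\textbf{Step 1.} Take $t_*,\delta,m,x_0$ from Corollary \ref{stall}. Apply Lemma \ref{tilt} with
$$s=\frac{\delta}{40L},\qquad\kappa=c_2\delta,$$
where $c_2$ is a small constant. Since $\sqrt s\le\delta L^{(\eps-1)/2}$, we have $|\Psi-U|\le\delta/40$ in $B$ for large $L$. Put
\begin{equation}\label{tau}
v=\kappa s^{1+\gamma},\qquad\tau=\frac{\delta}{4v}=Cs^{-1-\gamma}\le CL^{1+\gamma+\eps}.
\end{equation}
Let $\hat u$ be the solution in $\mathbf B_L\times(0,t_*+\tau)$ with parabolic boundary values $u(x,t)+v(t-t_*)_+$. By comparison, $\hat u=u$ up to time $t_*$, and $u\le\hat u\le u+\delta/4$ afterwards.

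In $\Omega=\mathbf B_L\cap(B\times\R)$ and for $t_*\le t\le t_*+\tau$, consider the subsolution
$$\underline u(x,z,t)=\Psi(x)+sz-m-\frac{\delta}{20}+v(t-t_*).$$
Since $|sz|\le\delta/40$,
\begin{equation}\label{sandwich}
U-m-\frac{\delta}{10}+v(t-t_*)\le\underline u\le U-m+v(t-t_*).
\end{equation}
The upper bound and $u\ge U-m$ give $\underline u\le\hat u$ at $t=t_*$ and on $\partial\Omega\cap\partial\mathbf B_L$. On the rest of $\partial\Omega$ we have $x\in\partial B$, and there
$$\underline u\le U-\frac\delta2+\frac\delta4\le u\le\hat u.$$
So $\underline u\le\hat u$ throughout. The lower bound in \eqref{sandwich} now yields
\begin{equation}\label{increment}
\hat u(x_0,0,t_*+\tau)-\hat u(x_0,0,t_*)\ge\frac\delta4-\frac\delta{10}\ge\frac18L^{-\eps}.
\end{equation}

\medskip
\noindent\textbf{Step 2.} Let $\Lambda=L^{-1-\alpha-5\eps}$ and $\Gamma=\Lambda^\gamma(L/2)^{2+\gamma}$. Since $\gamma<-2/3$, we have $\Gamma=cTL^{-5\eps\gamma}\ge cTL^{3\eps}$. By \eqref{scaling},
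$$w(y,t)=\Lambda\Big(M_L+\hat u\big((x_0,0)+\tfrac L2y,\ \Gamma t\big)\Big)$$
is a solution in $\mathbf B_1\times(0,b)$, where $b=(t_*+\tau)/\Gamma$. It satisfies
$$w(\cdot,0)=0,\qquad0\le w\le CL^{-5\eps},\qquad b\le CL^{-\eps}.$$
Let $a=t_*/\Gamma$. From \eqref{tau} and \eqref{increment},
$$b-a\le CL^{-1+(1+\alpha)\gamma},\qquad w(0,b)-w(0,a)\ge\frac18L^{-1-\alpha-6\eps}.$$
Since $0<1+\sigma\gamma<1$ and $1+\alpha<3+\eps$, the definition of $\eps$ gives
$$\frac{w(0,b)-w(0,a)}{(b-a)^\sigma}\ge cL^{\sigma-(1+\alpha)(1+\sigma\gamma)-6\eps}\ge cL^{\sigma(1-3\gamma)-3-7\eps}=cL^\eps.$$
It remains to take $L$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda_1=1/2$. Given $\lambda_j$, let $w_j,a_j',b_j'$ be provided by Lemma \ref{jump} with $\lambda=\lambda_j$, and set
$$J_j=w_j(0,b_j')-w_j(0,a_j')\in(0,\lambda_j],\qquad\lambda_{j+1}=J_j/8.$$
Define continuous functions on $\overline{\mathbf B_1}\times[-1,1]$ by
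$$\varphi_j(y,t)=w_j\big(y,\min\{(t-\lambda_j)_+,b_j'\}\big).$$
Their sum converges uniformly and takes values in $[0,1]$. Let $u$ now be the solution in $\mathbf B_1\times(-1,1)$ with parabolic boundary values $\sum_j\varphi_j$. Then $0\le u\le1$.

Fix $j$, and put $a_j=\lambda_j+a_j'$ and $b_j=\lambda_j+b_j'\le2\lambda_j$. For $t\le b_j$ the terms $\varphi_i$ with $i<j$ vanish, and the terms with $i>j$ add up to at most $2\lambda_{j+1}=J_j/4$. The function $\varphi_j$ is a solution both for $t<\lambda_j$ and for $\lambda_j<t<b_j$. Comparison on these two intervals in turn gives $|u-\varphi_j|\le J_j/4$ for $t\le b_j$. Therefore
$$u(0,b_j)-u(0,a_j)\ge\frac{J_j}{2}\ge\frac{1}{2\lambda_j}(b_j-a_j)^\sigma.$$
Since $\lambda_j\to0$, the theorem follows.
\end{proof}

\section{Homogeneous and planar $p$-harmonic functions}\label{sec:ode}

It remains to prove the two lemmas stated in Section \ref{sec:prel}. The reduction of homogeneous $p$-harmonic functions to an ordinary differential equation is classical; see for instance \cite{T1,KV}. What we need in addition is a bound on the degree that does not deteriorate as $p\to1$. It comes from the limit $d\to\infty$, in which the equation becomes Hermite's equation.

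\subsection{Proof of Lemma \ref{homog}}
In the half-space $\{x_1\ge0\}$ write $x_1=\rho\cos\phi$ and $r=\rho\sin\phi$, with $0\le\phi\le\pi/2$, and let $e_r=(0,x'/r)$. We look for $DP$ in the form
$$X=\rho^\alpha e^{l(\phi)}\big(\cos\beta(\phi)\,e_1-\sin\beta(\phi)\,e_r\big).$$
Put $\psi=\beta+\phi$. The polar components of $X$ are $\rho^\alpha e^l(\cos\psi,-\sin\psi)$. The conditions that $X$ is curl-free and that $|X|^{p-2}X$ is divergence-free read
\begin{equation}\label{system}
\begin{aligned}
l'\cos\psi-\beta'\sin\psi&=-\alpha\sin\psi,\\
q\,l'\sin\psi+\beta'\cos\psi&=q\alpha\cos\psi-(d-2)\frac{\sin\beta}{\sin\phi}.
\end{aligned}
\end{equation}
This linear system for $(l',\beta')$ has determinant $E=\cos^2\psi+q\sin^2\psi\in[q,1]$. Eliminating $l'$ gives
\begin{equation}\label{ode}
E\beta'=q\alpha-(d-2)\frac{\sin\beta\cos(\beta+\phi)}{\sin\phi}.
\end{equation}

\medskip
\noindent\textbf{Step 1.} Near $\phi=\beta=0$, equation \eqref{ode} has the form $\phi\beta'=-(d-2)\beta+q\alpha\phi+\dots$, with analytic right-hand side. By the classical theorem of Briot and Bouquet, it has a unique analytic solution $\beta_\alpha$ with $\beta_\alpha(0)=0$, and this solution depends continuously on $\alpha$. By uniqueness $\beta_\alpha$ is odd. It extends to $[0,\pi/2]$, because the right-hand side of \eqref{ode} is bounded when $\phi$ stays away from $0$.

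For $\alpha=0$ we have $\beta_\alpha\equiv0$. For $\alpha>0$ we have $\beta_\alpha>0$ on $(0,\pi/2]$, since $\beta_\alpha'(0)=q\alpha/(d-1)$ and $\beta_\alpha'>0$ at any later zero.

\medskip
\noindent\textbf{Step 2.} Let $\alpha=2+\eps$. We show that $\beta_\alpha(\pi/2)>\pi$ for large $d$. Solutions of \eqref{ode} cannot cross, so it suffices to show that the solution $\beta$ with $\beta(\pi/2)=\pi$ vanishes somewhere in $(0,\pi/2)$.

Set $\kappa=\sqrt{q/(d-2)}$ and $\phi=\pi/2-\kappa y$. Define a continuous angle $\Theta(y)$, with $\Theta(0)=\pi$, by requiring that $(\cos\beta,\sin\beta)$ be a positive multiple of $(\cos\Theta,\kappa\sin\Theta)$. Then $\beta=0$ exactly when $\Theta=0$, and \eqref{ode} becomes
$$\Theta'=-\frac qE\Big(\alpha\cos^2\Theta+(1+\alpha\kappa^2)\sin^2\Theta-\frac{\tan\kappa y}{\kappa}\sin\Theta\cos\Theta\Big).$$
Let $d\to\infty$. On bounded intervals the functions $\Theta$ are uniformly Lipschitz. Consider any locally uniform limit. Where $\cos\Theta\ne0$ we have $\sin\beta\to0$, hence $E\to q$, so the limit solves
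\begin{equation}\label{limit}
\Theta'=-\alpha\cos^2\Theta-\sin^2\Theta+y\sin\Theta\cos\Theta.
\end{equation}
Near a point where $\cos\Theta=0$, the limit has slope at most $-q/2$. Such points are therefore isolated, and \eqref{limit} holds everywhere.

The solution of \eqref{limit} with $\Theta(0)=\pi$ is the polar angle of $(F,F')$, where
$$F''-yF'+\alpha F=0,\qquad F(0)=-1,\qquad F'(0)=0.$$
The function $F$ is even, and its Taylor coefficients satisfy $c_{j+2}=\frac{j-\alpha}{(j+1)(j+2)}c_j$. Since $2<\alpha<4$, we have $c_2>0$ and $c_4,c_6,\ldots<0$. Thus $F'$ is positive up to its only positive zero $y_1$, and $F''(y_1)<0$. The equation then gives $F(y_1)>0$. Hence the limit angle reaches $0$ at $y_1$ and is negative just after $y_1$. For large $d$, the function $\Theta$, and with it $\beta$, has a zero as required.

\medskip
\noindent\textbf{Step 3.} By continuity there is $\alpha\in(0,2+\eps)$ with $\beta_\alpha(\pi/2)=\pi$. Define $l$ by \eqref{system} and $l(0)=0$. Near $\phi=0$ it is even and analytic, so $X$ is smooth across the axis. The function $P=x\cdot X/(1+\alpha)$ satisfies $DP=X$ and is $p$-harmonic in $\{x_1>0\}$. On the axis $X$ is a positive multiple of $e_1$, so $P>0$ there. On $\{x_1=0\}\setminus\{0\}$, the field $X$ is a negative multiple of $e_1$, and $P=0$. The odd extension of $P$ belongs to $C^1(\R^d)$, and is therefore $p$-harmonic in $\R^d$.\qed

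\subsection{Proof of Lemma \ref{liouville}}
We follow the method of \cite{IM}. Suppose that $h$ is not affine. By the gradient estimate, $|Dh(y)|\le C(1+|y|)^k$. The complex gradient $h_{y_1}-ih_{y_2}$ is quasiregular \cite{IM}, so it equals $\Phi\circ\chi$, with $\chi$ a quasiconformal homeomorphism of the plane and $\Phi$ entire. Since $\chi^{-1}$ has polynomial growth, $\Phi$ is a polynomial of some degree $m\ge1$. For large $\rho_0$, the map $Dh$ is thus an $m$-sheeted covering of $\{|\xi|>\rho_0\}$ by a punctured neighbourhood of infinity.

In this neighbourhood $h$ is real analytic, and $\det D^2h\ne0$. Indeed, by the equation the determinant can vanish only where $D^2h=0$. At such a point the first nonlinear Taylor term of $h$ would be, after a linear change of variables, a harmonic polynomial of degree at least $3$. Then $Dh$ would not be locally injective.

Write $Dh=\rho e^{i\vartheta}$ with $\vartheta\in\R/2\pi m\mathbb Z$. The Legendre transform $g=y\cdot Dh-h$ is a smooth function of $(\rho,\vartheta)$ of polynomial growth, and
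$$\rho^2g_{\rho\rho}+q(\rho g_\rho+g_{\vartheta\vartheta})=0,\qquad y=e^{i\vartheta}\big(g_\rho+i\rho^{-1}g_\vartheta\big).$$
The Fourier coefficient of $g$ at frequency $\nu=j/m$ is a combination of $\rho^{\mu_+}$ and $\rho^{\mu_-}$, where $\mu_-\le0<\mu_+$ are the roots of
$$\mu^2+(q-1)\mu=q\nu^2.$$
Only finitely many terms $\rho^{\mu_+}$ occur, and the terms $\rho^{\mu_-}$ contribute $O(\rho^{-1})$ to $y$. Since $|y|\to\infty$ as $\rho\to\infty$, the largest exponent $\mu_+$ that occurs exceeds $1$. Its frequency $\nu=j/m\ge0$ therefore satisfies $\nu>1$. For some $c>0$ and $\vartheta_0\in\R$,
$$y=c\rho^{\mu_+-1}e^{i\vartheta}\big(\mu_+\cos(\nu\vartheta+\vartheta_0)-i\nu\sin(\nu\vartheta+\vartheta_0)+o(1)\big).$$
For a large fixed $\rho$ this is a Jordan curve, and its winding number about the origin is $m-j<0$. So $j=m+1$ and $\nu\le2$, which gives $\mu_+\le1+3q$. For large $|y|$ we conclude that
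$$|y|\le C|Dh(y)|^{3q}\le C|y|^{3qk}.$$
This is impossible, because $3qk<1$.\qed

\begin{remark}
The condition $\theta>0$ is used in Lemmas \ref{lag} and \ref{tilt}. It fails for the equation in divergence form, in agreement with \cite{KK}. The threshold $-2/3$ comes from the almost cubic growth of $U$: in Step 2 of the proof of Lemma \ref{jump}, the Lipschitz bound is violated when $(1+\alpha)(1+\gamma)<1$. Theorem \ref{main} does not decide whether solutions are Lipschitz in time for all $p$ when $-2/3\le\gamma<0$, or in low dimensions, and we do not claim that the exponent $3/(1-3\gamma)$ is optimal.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS}
{\sc G. Alessandrini, M. Sigalotti}, Geometric properties of solutions to the anisotropic $p$-Laplace equation in dimension two. {\em Ann. Acad. Sci. Fenn. Math.} 26:249--266, 2001.

\bibitem{A}
{\sc A. Attouchi}, Local regularity for quasi-linear parabolic equations in non-divergence form. {\em Nonlinear Anal.} 199:112051, 2020.

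\bibitem{AP}
{\sc A. Attouchi, M. Parviainen}, H\"older regularity for the gradient of the inhomogeneous parabolic normalized $p$-Laplacian. {\em Commun. Contemp. Math.} 20(4):1750035, 2018.

\bibitem{AR}
{\sc A. Attouchi, E. Ruosteenoja}, Gradient regularity for a singular parabolic equation in non-divergence form. {\em Discrete Contin. Dyn. Syst.} 40(10):5955--5972, 2020.

\bibitem{BN}
{\sc L. Bers, L. Nirenberg}, On a representation theorem for linear elliptic systems with discontinuous coefficients and its applications. In {\em Convegno Internazionale sulle Equazioni Lineari alle Derivate Parziali (Trieste, 1954)}, 111--140. Cremonese, Rome, 1955.

\bibitem{De}
{\sc F. Demengel}, Existence's results for parabolic problems related to fully nonlinear operators degenerate or singular. {\em Potential Anal.} 35(1):1--38, 2011.

\bibitem{DF}
{\sc E. DiBenedetto, A. Friedman}, H\"older estimates for nonlinear degenerate parabolic systems. {\em J. Reine Angew. Math.} 357:1--22, 1985.

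\bibitem{DPZZ}
{\sc H. Dong, F. Peng, Y. R.-Y. Zhang, Y. Zhou}, Hessian estimates for equations involving $p$-Laplacian via a fundamental inequality. {\em Adv. Math.} 370:107212, 2020.

\bibitem{ES}
{\sc L. C. Evans, J. Spruck}, Motion of level sets by mean curvature. I. {\em J. Differential Geom.} 33(3):635--681, 1991.

\bibitem{GT}
{\sc D. Gilbarg, N. S. Trudinger}, {\em Elliptic partial differential equations of second order}. Second edition, Springer, Berlin, 1983.

\bibitem{HS}
{\sc R. Hardt, L. Simon}, Area minimizing hypersurfaces with isolated singularities. {\em J. Reine Angew. Math.} 362:102--129, 1985.

\bibitem{HL}
{\sc F. A. H{\o}eg, P. Lindqvist}, Regularity of solutions of the parabolic normalized $p$-Laplace equation. {\em Adv. Nonlinear Anal.} 9(1):7--15, 2020.

\bibitem{IJS}
{\sc C. Imbert, T. Jin, L. Silvestre}, H\"older gradient estimates for a class of singular or degenerate parabolic equations. {\em Adv. Nonlinear Anal.} 8(1):845--867, 2019.

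\bibitem{IM}
{\sc T. Iwaniec, J. J. Manfredi}, Regularity of $p$-harmonic functions on the plane. {\em Rev. Mat. Iberoamericana} 5:1--19, 1989.

\bibitem{JS}
{\sc T. Jin, L. Silvestre}, H\"older gradient estimates for parabolic homogeneous $p$-Laplacian equations. {\em J. Math. Pures Appl.} 108(1):63--87, 2017.

\bibitem{JLM}
{\sc P. Juutinen, P. Lindqvist, J. J. Manfredi}, On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation. {\em SIAM J. Math. Anal.} 33(3):699--717, 2001.

\bibitem{KV}
{\sc S. Kichenassamy, L. V\'eron}, Singular solutions of the $p$-Laplace equation. {\em Math. Ann.} 275:599--615, 1986.

\bibitem{KSZ}
{\sc T. Kilpel\"ainen, H. Shahgholian, X. Zhong}, Growth estimates through scaling for quasilinear partial differential equations. {\em Ann. Acad. Sci. Fenn. Math.} 32:595--599, 2007.

\bibitem{KK}
{\sc H. Kim, S. Kim}, Time derivative estimates for degenerate and singular parabolic equations. Preprint, arXiv:2612.47013.

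\bibitem{LLYZ}
{\sc S.-C. Lee, Y. Lian, H. Yun, K. Zhang}, Time derivative estimates for parabolic $p$-Laplace equations and applications to optimal regularity. Preprint, 2025.

\bibitem{LY}
{\sc S.-C. Lee, H. Yun}, Time derivative estimates for normalized parabolic $p$-Laplace equations. Preprint, arXiv:2609.15501.

\bibitem{Li}
{\sc P. Lindqvist}, {\em Notes on the stationary $p$-Laplace equation}. Springer, Cham, 2019.

\bibitem{OS}
{\sc M. Ohnuma, K. Sato}, Singular degenerate parabolic equations with applications to the $p$-Laplace diffusion equation. {\em Comm. Partial Differential Equations} 22(3-4):381--411, 1997.

\bibitem{T1}
{\sc P. Tolksdorf}, On the Dirichlet problem for quasilinear equations in domains with conical boundary points. {\em Comm. Partial Differential Equations} 8(7):773--817, 1983.

\bibitem{T2}
{\sc P. Tolksdorf}, Regularity for a more general class of quasilinear elliptic equations. {\em J. Differential Equations} 51(1):126--150, 1984.

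\end{thebibliography}

\end{document}
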